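# Total variation flow with surgery for maps into closed manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $L^2$-gradient flow of the total variation of maps from a domain of any dimension into any closed Riemannian manifold. For every datum of bounded variation we construct a global solution with countably many energy-decreasing surgeries. Together they are confined to a set of arbitrarily small measure. At almost every time the full system holds, including the condition relating the flux on the jump set to minimizing geodesics. We also show that in dimension two the flow can create jumps, and that a limit of strong solutions need not be a solution.

## 1. Introduction

Let $\mathcal N$ be a compact connected Riemannian manifold without boundary, isometrically embedded in $\mathbb R^N$. Let $\Omega\subset\mathbb R^m$ be a bounded Lipschitz domain. For $w\in BV(\Omega,\mathcal N)$ set
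$$|Dw|_{\mathcal N}=|D^dw|+\operatorname{dist}_{\mathcal N}(w^-,w^+)\,\mathcal H^{m-1}\llcorner J_w,\qquad TV(w)=|Dw|_{\mathcal N}(\Omega),$$
where $D^dw$ is the diffuse part of $Dw$. The functional $TV$ is the lower semicontinuous envelope of $\int_\Omega|\nabla w|$ on $W^{1,1}(\Omega,\mathcal N)$. Its formal gradient flow is the *1-harmonic flow*
$$u_t=\pi_u\operatorname{div}\frac{Du}{|Du|}\ \text{ in }\Omega,\qquad \frac{Du}{|Du|}\,\nu_\Omega=0\ \text{ on }\partial\Omega, \tag{1.1}$$
where $\pi_p$ is the orthogonal projection onto $T_p\mathcal N$.

Giacomelli, Łasica and Moll [15] solved (1.1) in $BV$ for $m=1$ and general targets, under a bound on the initial jumps. For $m\ge2$, the results known to us restrict the target or the datum. Lipschitz solutions exist for a short time [14, 18], and globally if the curvature is non-positive [14]. Solutions in $BV$ with an identified jump condition were obtained for certain data in a circle or a planar curve [11, 16], and for data in a hyperoctant of a sphere [17]. An earlier notion of solution for spheres appears in [5]. The general theory of [2] does not apply, because $TV$ is not semiconvex [15].

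Our aim is to drop all restrictions on the dimension, the curvature, the range and the size of the jumps.

For $p\ne q$ in $\mathcal N$, let $\mathcal T(p,q)$ be the convex hull of the pairs $(\gamma'(0),\gamma'(\ell))$, where $\gamma\colon[0,\ell]\to\mathcal N$ runs over the unit speed *minimizing* geodesics from $p$ to $q$. This set is compact. It is a single pair unless $q$ lies in the cut locus of $p$. The pairings and traces used below are recalled in Section 2.

**Definition 1.1.** Let $w\in BV(\Omega,\mathcal N)$, $f\in L^2(\Omega,\mathbb R^N)$ and $Z\in L^\infty(\Omega,\mathbb R^{N\times m})$. We call $f$ a *tension* of $w$ with *field* $Z$ if $\operatorname{div}Z$ is a finite measure and
$$|Z|\le1,\qquad \pi_wZ=Z\qquad\text{a.e. in }\Omega,\tag{1.2}$$
$$\pi_w\operatorname{div}Z=f\,\mathcal L^m\qquad\text{as measures on }\Omega\setminus J_w,\tag{1.3}$$
$$(Z,Dw)=|Dw|\qquad\text{as measures on }\Omega\setminus J_w,\tag{1.4}$$
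$$\big((Z\nu_w)^-,(Z\nu_w)^+\big)\in\mathcal T(w^-,w^+)\qquad\mathcal H^{m-1}\text{-a.e. on }J_w,\tag{1.5}$$
$$Z\nu_\Omega=0\qquad\mathcal H^{m-1}\text{-a.e. on }\partial\Omega.\tag{1.6}$$

For $m=1$ and jumps below the injectivity radius, these are the conditions of [15, Definition 1.1].

**Definition 1.2.** A bounded map $u\colon[0,T[\,\to BV(\Omega,\mathcal N)$ is a *solution with surgery* of (1.1) if
$$u(t)=u(0)+\int_0^tf(s)\,ds+\sum_{t_i<t}j_i, \tag{1.7}$$
where:

- $f\in L^2(]0,T[\times\Omega,\mathbb R^N)$, and for some $Z\in L^\infty(]0,T[\times\Omega,\mathbb R^{N\times m})$ and a.e. $t$, $f(t)$ is a tension of $u(t)$ with field $Z(t)$;
- the times $t_i$ are distinct and at most countably many, the maps $j_i$ are uniformly bounded, and the *surgery sets* $A_i=\{j_i\ne0\}$ satisfy $\sum_i|A_i|<\infty$.

If there are no surgeries, we call $u$ a *strong solution*.

A *modulus* is a continuous, concave, increasing function $\omega$ on $[0,\infty[$ with $\omega(0)=0$ and $\omega(r)/r\to\infty$ as $r\to0^+$.

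**Theorem 1.3.** *Let $u_0\in BV(\Omega,\mathcal N)$ and let $\omega$ be any modulus. There is a solution with surgery on $[0,\infty[$ with $u(0)=u_0$ such that*
$$TV(u(t))+\int_s^t\!\!\int_\Omega|f|^2+\sum_{s\le t_i<t}\omega(|A_i|)\le TV(u(s)) \tag{1.8}$$
*for $s=0$ and for a.e. $s>0$, and for all $t\ge s$. Moreover, for a.e. $t>0$,*
$$TV(u(t))\le TV(v)+\omega\big(|\{v\ne u(t)\}|\big)\qquad\text{for all }v\in BV(\Omega,\mathcal N). \tag{1.9}$$

Since $\omega$ is arbitrary, the surgeries can be as small as one wishes.

**Corollary 1.4.** *Given any positive numbers $\varepsilon_1,\varepsilon_2,\dots$, the solution can be chosen so that $u(t)\to u_0$ in $L^2$ as $t\to0^+$ and, after relabeling, $|A_i|<\varepsilon_i$ for all $i$.*

In particular, outside one fixed set $A=\bigcup_iA_i$ of arbitrarily small measure, we have $u\in H^1_{loc}([0,\infty[;L^2(\Omega\setminus A))$ and $u_t=f$.

We do not prove that surgery can be avoided altogether. Existence of strong solutions for all data therefore remains open. The surgery times may be dense, and we make no claim of uniqueness.

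The next result shows that the one-dimensional method cannot close this gap. The proof in [15] passes to the limit in exact solutions, using the inequality $|Du(t)|_{\mathcal N}\le|Du_0|_{\mathcal N}$. For scalar flows the jump part of this inequality survives in higher dimensions [8]; see [9] for vectorial denoising. For circle-valued maps, both the jump inequality and the limit passage fail.

**Theorem 1.5.** *Let $\mathcal N=\mathbb S^1$. There are a rectangle $\Omega\subset\mathbb R^2$, a constant $c>0$ and global strong solutions $u^n$, satisfying (1.8) with equality, with the following properties.*

1. *$u^n(0)\to u_0$ in $W^{1,1}(\Omega,\mathbb S^1)$, and $u^n(t)\to u(t)$ in $L^2$, locally uniformly in $t$.*
2. *For $ct<\pi/3$, $u$ is a strong solution with equality in (1.8). It has jumps of size at least $2ct$ on a fixed set of positive length.*
3. *For a.e. $t$ with $\pi/2<ct<2\pi/3$, $u_t(t)$ is not a tension of $u(t)$, for any field.*

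Finally, a suitable choice of $\omega$ gives partial regularity.

**Theorem 1.6.** *Let $m\ge2$ and $\omega(r)=\Lambda r^\beta$, with $\Lambda>0$ and $1-\frac1m<\beta<1$. For a.e. $t$, the solution of Theorem 1.3 is essentially continuous at every point of $\Omega$ where it has an approximate limit. Hence $\mathcal H^{m-1}$-a.e. point is a jump point or a continuity point of $u(t)$.*

The obstacle to existence is that approximations may hide energy in thin layers or small loops which do not follow minimizing geodesics. For other geometric flows, such loss is often excluded by hypothesis, following Luckhaus and Sturzenhecker [20]. We instead alternate implicit time steps with a second minimization, in which changing the map on a set $A$ costs $\omega(|A|)$. Lemma 4.2 shows that hidden energy can be removed on sets of vanishing measure, so none survives in the limit. Convergence of the energies then identifies the field.

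Several ingredients have precedents. Condition (1.9) is modelled on global stability in rate-independent systems [21]. The truncation in Lemma 4.2 is in the spirit of [6]. Lemma 5.2 is related to the minimal liftings of Jerrard and Jung [19]. The use of a fat Cantor set to detach a boundary datum goes back to Spradlin and Tamasan [23].

Section 2 collects known tools. Section 3 proves Theorem 1.5. Section 4 treats approximate solutions, and Section 5 proves Theorem 1.3 and Corollary 1.4. Section 6 proves Theorem 1.6.

## 2. Preliminaries

**General notation.** Matrices carry the Frobenius norm and product "$:$". We write $\Pi$ for the nearest point projection onto $\mathcal N$, which is smooth near $\mathcal N$. Standard facts on $BV$ are taken from [1]. Outside $J_w$ we identify $w$ with its approximate limit, and we set $\sigma_w=D^dw/|D^dw|$.

**Pairings** [3, 10]. Let $z$ be a bounded vector field whose divergence is a finite measure, and let $\theta\in BV\cap L^\infty$. Then $|\operatorname{div}z|\ll\mathcal H^{m-1}$, and
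$$(z,D\theta):=\operatorname{div}(\theta z)-\theta^*\operatorname{div}z$$
is a measure bounded by $\|z\|_\infty|D\theta|$. Here $\theta^*$ is the precise representative. On oriented rectifiable hypersurfaces, $z$ has normal traces, and
$$\operatorname{div}z=\big((z\cdot\nu)^+-(z\cdot\nu)^-\big)\mathcal H^{m-1},\qquad(\theta z\cdot\nu)^\pm=\theta^\pm(z\cdot\nu)^\pm. \tag{2.1}$$
For $g\in C^1$ we have $(z,Dg(\theta))=g'(\theta)(z,D\theta)$ outside $J_\theta$. Green's formula holds on Lipschitz domains. For a matrix field with rows $Z^i$ we put $(Z,Dw)=\sum_i(Z^i,Dw^i)$.

**Relaxation.**

**Lemma 2.1.** *Let $w\in BV(\Omega,\mathcal N)$.*

1. *If a measure $\mu$ satisfies $\mu\ge|Dw|$ and $\mu\ge|D(g\circ w)|$ for all $g\in C^\infty(\mathcal N)$ with $|\nabla g|\le1$, then $\mu\ge|Dw|_{\mathcal N}$.*
2. *If $w_k\in W^{1,1}(\Omega,\mathcal N)$ and $w_k\to w$ in $L^1$, then $TV(w)\le\liminf\int|\nabla w_k|$.*
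3. *There is such a sequence with $\int|\nabla w_k|\to TV(w)$.*

*In particular, $TV$ is lower semicontinuous in $L^1$.*

*Proof.* There is a countable family of functions $g$ as in (1) with $\operatorname{dist}_{\mathcal N}(p,q)=\sup_g|g(p)-g(q)|$. This gives (1) on $J_w$, and $\mu\ge|Dw|$ gives it elsewhere. Part (2) follows by applying (1) to a weak-* limit of $|\nabla w_k|\mathcal L^m$.

For (3) we use the main theorem of Babadjian and Millot [4] with integrand $|\xi|$. It states that the relaxation of $\int|\nabla w|$ from $W^{1,1}(\Omega,\mathcal N)$ is
$$|D^dw|(\Omega)+\int_{J_w}\vartheta(w^+,w^-,\nu_w)\,d\mathcal H^{m-1}.$$
Here $\vartheta(p,q,\nu)$ is the infimum of $\int|\nabla\varphi|$ over $\mathcal N$-valued $W^{1,1}$ maps on a unit cube with axis $\nu$, with traces $p$ and $q$ on the two halves of its boundary. Running along a minimizing geodesic across a thin lens spanning the middle section gives $\vartheta(p,q,\nu)\le\operatorname{dist}_{\mathcal N}(p,q)$. ∎

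**Superposition.** We need the following case of Smirnov's theorem [22, Theorem C]. Let $S$ be a finite $\mathbb R^N$-valued measure on $\mathbb R^N$ with $\operatorname{div}S=\delta_p-\delta_q$, $p\neq q$. Then there are a divergence-free measure $S_0$ and a probability $P$ on unit speed curves from $p$ to $q$ such that
$$S=S_0+\int\gamma_\#(\gamma'\,ds)\,dP(\gamma),\qquad|S|=|S_0|+\int\gamma_\#(ds)\,dP(\gamma). \tag{2.2}$$

## 3. A counterexample to monotonicity of jumps

In this section we prove Theorem 1.5. Put $H=96$ and $c=\frac3{4H}=\frac1{128}$, and let
$$\Omega=\,]0,1[\times]-H,H[,\qquad Q=\,]0,1[\times]0,H[,\qquad\Gamma=\,]0,1[\times\{0\}.$$

### 3.1. A scalar problem

Let $K_0=[\frac38,\frac58]$. Obtain $K_{n+1}$ by removing, from each of the $2^n$ intervals of $K_n$, the concentric open interval of length $4^{-n-2}$. Then $K=K_\infty=\bigcap K_n$ has measure $\frac18$. Put $G_n=\,]0,1[\setminus K_n$ and $G=G_\infty$.

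Extend $K$ and $G$ evenly and 2-periodically. Then
$$|G\cap I|\ge|I|^2/64\qquad\text{for every interval $I$ with }|I|\le2. \tag{3.1}$$
This is clear if the middle third of $I$ misses $K$. Otherwise $I$ contains a gap of length $4^{-n-2}$, where $n\ge0$ is least with $2^{-n-2}\le|I|/3$, and (3.1) follows.

For $\xi\in K$ let $\varphi_\xi(x_1)=\kappa(\cos\pi x_1-\cos\pi\xi)^2$, with $\kappa>0$ small, to be fixed below. The Lipschitz function $h=\min_{\xi\in K}\varphi_\xi$ vanishes exactly on $K$. For $n\le\infty$ define on $Q$
$$\theta_0^n(x)=\pi\big(1-x_2/h(x_1)\big)_+\ \text{ if }x_1\in G_n,\qquad\theta^n_0(x)=0\ \text{ otherwise}.$$
A component $I$ of $G$ contributes at most $\pi\int_I(1+|h'|)$ to the variation. Hence $\theta^n_0\to\theta_0^\infty$ in $W^{1,1}(Q)$. The trace of $\theta_0^n$ on $\Gamma$ is $b_n=\pi\mathbf 1_{G_n}$.

Let $\theta^n$ be the $L^2$-gradient flow [7], starting at $\theta_0^n$, of the convex lower semicontinuous functional
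$$\mathcal E_n(\theta)=|D\theta|(Q)+\int_\Gamma|\theta-b_n|.$$
It satisfies the energy identity. Truncation does not increase $\mathcal E_n$, so $0\le\theta^n\le\pi$. Since $|\mathcal E_n-\mathcal E_\infty|\le\pi|G\setminus G_n|$ on $BV(Q)$, the subgradient inequalities give
$$\frac d{dt}\|\theta^n-\theta^\infty\|_2^2\le4\pi|G\setminus G_n|.$$
Thus $\theta^n\to\theta^\infty$ in $L^2$, locally uniformly in time.

For $\theta=\theta^n$ and a.e. $t$ there is a field $z$ with $|z|\le1$ such that
$$\theta_t=\operatorname{div}z,\qquad(z,D\theta)=|D\theta|\ \text{ in }Q,\qquad z\cdot\nu=0\ \text{ on }\partial Q\setminus\Gamma, \tag{3.2}$$
$$z_2\,(\theta-b_n)=|\theta-b_n|\ \text{ on }\Gamma. \tag{3.3}$$
Indeed, $\theta$ minimizes $\mathcal E_n(\eta)+\int\theta_t\eta$. Fenchel–Rockafellar duality gives $z$ and $\zeta$, both bounded by $1$, with
$$\int_Qz\cdot\nabla\eta+\int_\Gamma\zeta(\eta-b_n)+\int_Q\theta_t\eta\ \ge\ \mathcal E_n(\theta)+\int_Q\theta_t\theta\qquad\text{for all }\eta\in W^{1,1}(Q).$$
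The part linear in $\eta$ must vanish. This determines $\operatorname{div}z$ and the normal trace, with $z_2=\zeta$ on $\Gamma$. Green's formula then gives $(z,D\theta)(Q)+\int_\Gamma\zeta(\theta-b_n)\ge\mathcal E_n(\theta)$, which proves the rest. Choosing the field of least $L^2$ norm makes $z$ measurable in $t$.

### 3.2. Barriers

Let $U\subset Q$ be a Lipschitz domain. Let $B$ be bounded, with $B_t$ bounded and $B(t)\in W^{1,1}(U)$. Let $y$ be a field with bounded divergence, $|y|\le1$ and $y\cdot\nabla B=|\nabla B|$. If $\pm(B_t-\operatorname{div}y)\le0$, then $\eta=(\pm(B-\theta))_+$ satisfies
$$\frac12\frac d{dt}\int_U\eta^2\le\pm\int_{\partial U}\eta\,(y-z)\cdot\nu. \tag{3.4}$$
For the upper sign, this follows from Green's formula and the inequalities between total masses on $U$
$$(z,D\eta)\le|D(\theta\vee B)|-|D\theta|\le|DB|-|D(\theta\wedge B)|\le(y,D\eta).$$
The lower sign is symmetric.

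**Lemma 3.1.** *For every $n\le\infty$, the trace of $\theta^n(t)$ equals $\pi$ on $G_n$. For $n<\infty$ it equals $0$ on $K_n$. If $ct\le\pi$, then $\theta^\infty(t)\ge ct$ in $Q$, and its trace lies in $[ct,\frac32ct]$ a.e. on $K$.*

*Proof. Attainment on intervals.* Let $[\alpha,\alpha']\subset G_n$ and $X=(x_1-\alpha)(\alpha'-x_1)$. Choose $L$ so large that $\pi X/L\le h$ on this interval. On $U=\{0<x_2<\pi X/L\}$ put
$$\lambda=x_2/X,\qquad B=\pi-(L+2t)\lambda,\qquad y=\nabla B/|\nabla B|.$$
The level curves of $B$ are parabolas, and
$$\operatorname{div}y=-2\lambda(1+\lambda^2X'^2)^{-3/2}\ge-2\lambda=B_t.$$
We have $\eta=0$ at $t=0$. Also $\eta=0$ on the upper boundary, where $B\le0$. On $\Gamma$, $\eta>0$ implies $z_2=-1=y_2$ by (3.3). So (3.4) gives $\theta^n\ge B$, and the trace is $\pi$.

For $n<\infty$, the same argument applies to $\pi-\theta^n$ over the intervals of $K_n$.

*Lower bound.* For $0<x_2<1$ define
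$$(a,g)=\frac12\int_{-1}^1(-s,1)\,\mathbf 1_G(x_1+sx_2)\,ds,$$
and set $(a,g)=(0,\frac78)$ for $x_2>1$. This field is divergence-free, since $g=\frac78$ at $x_2=1$. By symmetry, $a=0$ at $x_1=0,1$. Let
$$y=(-2a,\ 1-2g+cx_2).$$
Then $\operatorname{div}y=c$, $y\cdot\nu=0$ on $\partial Q\setminus\Gamma$, and $y_2=\mathbf 1_K-\mathbf 1_G$ on $\Gamma$.

We check that $|y|\le1$. This is clear for $x_2>1$. For $x_2<1$ and given $g$, the value $|a|$ is largest when the set of integration is an end segment of $[-1,1]$. Hence $|a|\le g(1-g)$, and so
$$4a^2+(1-2g)^2\le1-3g(1-g).$$
If $g\ge\frac34$, then $|1-2g+cx_2|\le|1-2g|$ and we are done. If $g\le\frac34$, then $|y|^2\le1-\frac34g+3cx_2\le1$, because $g\ge x_2/32$ by (3.1).

Apply (3.4) on $Q$ with $B=ct$. The boundary term is $\int_\Gamma\eta(z_2-y_2)$. On $K$ we have $z_2-y_2\le0$, and on $G$ we have $\eta=0$. Thus $\theta^\infty\ge ct$.

*Upper bound.* For $\xi\in K$ let $U=Q\cap\{x_2>\varphi_\xi(x_1)\}$, where $\theta_0^\infty=0$. The field
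$$y=\frac{H-x_2}{H-\varphi_\xi}\,\frac{(\varphi_\xi',-1)}{\sqrt{1+\varphi_\xi'^2}}$$
equals the outer normal on the graph of $\varphi_\xi$. Its normal component vanishes on the rest of $\partial U$. As $\kappa\to0$, $\operatorname{div}y\to1/H$ uniformly in $x$ and $\xi$. Fix $\kappa$ so that $\operatorname{div}y\le\frac9{8H}=\frac32c$.

By (3.4) with the lower sign, $\theta^\infty\le\frac32ct$ in $U$. The graph of $\varphi_\xi$ is tangent to $\Gamma$ at $\xi$, so the trace obeys the same bound for a.e. $\xi\in K$. ∎

### 3.3. Proof of Theorem 1.5

Identify $\mathbb R^2$ with $\mathbb C$ in the target. On $Q$, a tangent field along $w=e^{i\theta}$ has the form $Z=iw\otimes z$. The rules of Section 2 give
$$\operatorname{div}Z=iw\operatorname{div}z-w\,(z,D\theta),\qquad(Z,Dw)=(z,D\theta)\qquad\text{outside }J_\theta,$$
and $(Z\nu)^\pm=iw^\pm(z\cdot\nu)^\pm$ on $J_\theta$.

Arcs of length at most $\pi$ are minimizing. Hence (3.2) implies (1.3)–(1.5) in $Q$ with $f=iw\theta_t$, and (1.6) on $\partial Q\setminus\Gamma$. The converse holds if all jumps of $\theta$ are smaller than $\pi$.

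Extend $\theta^n$ and $z_1$ oddly in $x_2$, and $z_2$ evenly. Set $u^n=e^{i\theta^n}$ and $u=u^\infty$. The initial data belong to $W^{1,1}(\Omega,\mathbb S^1)$, because their traces on $\Gamma$ match. This gives (1).

Where the upper trace $\theta^+$ is $0$ or $\pi$, the map has no jump on $\Gamma$ and $\operatorname{div}Z$ has no mass there. Where $0<\theta^+\le\pi/2$ on $K$, the jump has size $2\theta^+$. There $z_2=1$ by (3.3), which is (1.5). In these cases $TV(u^n)=2\mathcal E_n(\theta^n)$. Lemma 3.1 now shows that each $u^n$ with $n<\infty$ is a global strong solution with the energy identity. It also proves (2).

Let $\pi/2<ct<2\pi/3$ and $\theta=\theta^\infty(t)$. Then $\pi/2<\theta^+<\pi$ on $K$, and the jumps of $\theta$ in $Q$ are smaller than $\pi/2$. Suppose $u_t(t)$ is a tension with field $iu\otimes z'$. Then $z'$ satisfies (3.2). The minimizing geodesic across $K$ now passes through $-1$, so $z_2'=-1$ on $K$. Green's formula gives
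$$|D\theta|(Q)-\int_Q(\pi-\theta)\theta_t=\int_K(\pi-\theta^+)z_2'<0.$$
The same formula holds for $z$, which has $z_2=1$ on $K$, so the left-hand side is also positive. This contradiction proves (3). ∎

## 4. Approximate solutions and removal of hidden energy

Let $\mathcal X=W^{1,1}(\Omega,\mathcal N)$, a complete metric space. For $0<\delta<1$ put
$$F_\delta(w)=\int_\Omega\sqrt{\delta^2+|\nabla w|^2},\qquad Z_\delta(w)=\frac{\nabla w}{\sqrt{\delta^2+|\nabla w|^2}}.$$
We call $f\in L^2$ a *$\delta$-tension* of $w\in\mathcal X$ if
$$\Big|\int_\Omega f\cdot\phi+Z_\delta(w):\nabla\phi\,\Big|\le\delta\|\phi\|_{W^{1,1}} \tag{4.1}$$
for all $\phi\in W^{1,1}\cap L^\infty(\Omega,\mathbb R^N)$ with $\pi_w\phi=\phi$.

A quadratic penalty in the time step would directly give only half of the dissipation in (1.8). We use an almost linear penalty and determine the length of the step afterwards.

**Lemma 4.1.** *For each $\delta$ there is $s_*>0$ with the following property. For every $a\in\mathcal X$ there are $w\in\mathcal X$ and $s\in[s_*,\delta]$ such that $f=(w-a)/s$ is a $\delta$-tension of $w$, and*
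$$F_\delta(w)\le F_\delta(a),\qquad F_\delta(w)+\frac s{1+\delta}\|f\|_2^2\le F_\delta(a)+\delta s. \tag{4.2}$$

*Proof.* Let $q=1+\delta$. For $\lambda>0$ and $0<\rho<1$ consider
$$J(w)=F_\delta(w)+\lambda\big(\rho^2+\|w-a\|_2^2\big)^{q/2}-\lambda\rho^q.$$
This functional is continuous and non-negative on $\mathcal X$. Ekeland's principle [12] gives $w$ with $J(w)\le J(a)=F_\delta(a)$ and
$$J(w)\le J(w')+\delta\|w'-w\|_{W^{1,1}}\qquad\text{for all }w'\in\mathcal X.$$
For $\phi$ as in (4.1), the curve $\tau\mapsto\Pi(w+\tau\phi)$ has derivative $\phi$ at $0$, both in $L^\infty$ and in $W^{1,1}$. Using both signs of $\tau$, we get (4.1) with
$$f=\frac{w-a}s,\qquad s=\frac{(\rho^2+r^2)^{1-q/2}}{\lambda q},\qquad r=\|w-a\|_2.$$
Since $\mathcal N$ is bounded, we can fix $\lambda$ so that $s\le\delta$ for all $a$ and $\rho$. Clearly $s\ge s_*:=\rho^{2-q}/(\lambda q)$. Finally,
$$\lambda(\rho^2+r^2)^{q/2}\ge\frac{r^2}{qs},\qquad\lambda\rho^q=q\lambda^2\rho^{2\delta}s_*\le\delta s$$
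if $\rho$ is small. Thus $J(w)\le F_\delta(a)$ implies (4.2). ∎

The next lemma is the key step. The competitors it builds coincide *exactly* with $w_k$ outside a controlled set.

**Lemma 4.2.** *Let $\delta_k\to0$, and let $f_k$ be a $\delta_k$-tension of $w_k$. Suppose that $F_{\delta_k}(w_k)$ and $\|f_k\|_2$ are bounded and that $w_k\to w$ in $L^1$. Then, for every $v\in BV(\Omega,\mathcal N)$,*
$$\limsup_{k\to\infty}\ \inf_{b\in\mathcal X}\Big[F_{\delta_k}(b)+\omega(|\{b\ne w_k\}|)\Big]\le TV(v)+\omega(|\{v\ne w\}|).$$

*Proof.* Take $v_k\to v$ as in Lemma 2.1(3), and let $y_k=w_k-v_k$. Fix a large integer $L$. Constants $C$ below do not depend on $k$ or $L$.

The sets $\{2^{-l}<|y_k|\le2^{1-l}\}$, $L<l\le2L$, are disjoint. Hence there is $\eta_k\in[2^{-2L},2^{-L-1}]$ such that
$$\int_{\{\eta_k<|y_k|\le2\eta_k\}}\big(|\nabla w_k|+|\nabla v_k|\big)\le C/L. \tag{4.3}$$
Let $\zeta\in C_c^\infty(B_2,[0,1])$ equal $1$ on $B_1$, and put
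$$\psi_k=\zeta(y_k/\eta_k)\,y_k,\qquad E_k=\{|y_k|\le\eta_k\}.$$
Then $|\psi_k|\le2^{-L}$ and $|\nabla\psi_k|\le C|\nabla y_k|$. Also $\psi_k=y_k$ on $E_k$, and $\psi_k=0$ where $|y_k|>2\eta_k$.

Test (4.1) with $\pi_{w_k}\psi_k$. The columns of $Z_k=Z_{\delta_k}(w_k)$ are tangent, so
$$\big|Z_k:\nabla(\pi_{w_k}\psi_k)-Z_k:\nabla\psi_k\big|\le C|\psi_k||\nabla w_k|.$$
It follows that $\int Z_k:\nabla\psi_k\le C(2^{-L}+\delta_k)$. On $E_k$ we have $Z_k:\nabla\psi_k\ge|\nabla w_k|-\delta_k-|\nabla v_k|$. Together with (4.3), this gives
$$\int_{E_k}|\nabla w_k|\le\int_{E_k}|\nabla v_k|+C(L^{-1}+\delta_k). \tag{4.4}$$

Now let $b_k=\Pi(v_k+\psi_k)\in\mathcal X$. It equals $w_k$ on $E_k$ and $v_k$ where $|y_k|>2\eta_k$. By (4.3) and (4.4),
$$F_{\delta_k}(b_k)\le\int_\Omega|\nabla v_k|+C(L^{-1}+\delta_k).$$
Since $y_k\to w-v$ in measure,
$$\limsup_k|\{b_k\ne w_k\}|\le\limsup_k|\{|y_k|>2^{-2L}\}|\le|\{v\ne w\}|.$$
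Let $k\to\infty$, and then $L\to\infty$. ∎

## 5. Existence of solutions

### 5.1. The scheme and its limit

Let $\delta_k\to0$. By Lemma 2.1, choose $a_0^k\in\mathcal X$ with $a_0^k\to u_0$ in $L^1$ and $F_{\delta_k}(a_0^k)\to TV(u_0)$. Let $M=\sup_kF_{\delta_k}(a_0^k)$. We omit the index $k$ while it is fixed.

Given $a_n$, take $w_n$, $s_n$ and $f_n$ from Lemma 4.1. Then choose $a_{n+1}\in\mathcal X$ so that, with $r_n=|\{a_{n+1}\ne w_n\}|$,
$$F_\delta(a_{n+1})+\omega(r_n)\le\min\Big\{F_\delta(w_n),\ \delta+\inf_{b\in\mathcal X}\big[F_\delta(b)+\omega(|\{b\ne w_n\}|)\big]\Big\}. \tag{5.1}$$
Set $\tau_0=0$ and $\tau_{n+1}=\tau_n+s_n$. Since $s_n\ge s_*$, we have $\tau_n\to\infty$. For $t\in[\tau_n,\tau_{n+1}[$ define
$$u^k(t)=w_n,\quad f^k(t)=f_n,\quad Z^k(t)=Z_\delta(w_n),\quad e^k(t)=F_\delta(w_n),\quad\hat e^k(t)=F_\delta(a_{n+1}).$$
For such $t$,
$$u^k(t)=a_0+\int_0^{\tau_{n+1}}f^k+\sum_{\tau_{l+1}\le t}(a_{l+1}-w_l). \tag{5.2}$$

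By (4.2) and (5.1), $e^k$ is non-increasing, and
$$e^k(t+\delta)\le\hat e^k(t)\le e^k(t)\le M,\qquad\sum_l\omega(r_l)\le M. \tag{5.3}$$
Summing the same inequalities gives, for $t\ge s+\delta$,
$$e^k(t)+\frac1{1+\delta}\int_{s+\delta}^t\|f^k\|_2^2+\sum_{s<\tau_{l+1}\le t}\omega(r_l)\le e^k(s)+\delta(t+\delta). \tag{5.4}$$
This also holds with the integral and the sum starting at $0$, and with $F_\delta(a_0)$ in place of $e^k(s)$.

Pass to a subsequence such that $f^k\rightharpoonup f$ in $L^2$ on bounded time intervals and $Z^k\overset*\rightharpoonup Z$ in $L^\infty$. By Helly's theorem we may assume that $e^k\to e$ pointwise, with $e$ non-increasing.

For each $k$, list the non-zero increments $a_{l+1}-w_l$ in order of decreasing $r_l$, padding a finite list with zeros. Denote them by $j_i^k$, their times $\tau_{l+1}$ by $t_i^k$, and the numbers $r_l$ by $m_i^k$. By (5.3), $\omega(m_i^k)\le M/i$. Therefore
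$$\sup_k\sum_{i>I}m_i^k\le M\sup\Big\{\frac r{\omega(r)}:0<\omega(r)\le\frac MI\Big\}\to0\qquad\text{as }I\to\infty. \tag{5.5}$$
Each sequence $(j_i^k)_k$ is bounded in $BV\cap L^\infty$. After a diagonal extraction, $t_i^k\to t_i\in[0,\infty]$, and $j_i^k\to j_i$ in $L^1$ and a.e. In particular,
$$|\{j_i\ne0\}|\le\liminf_km_i^k. \tag{5.6}$$

Define $u$ by (1.7), with $u(0)=u_0$. By (5.2) and (5.5), $u^k(t)\rightharpoonup u(t)$ in $L^1$ for all $t\notin\{t_i\}$. The convergence is strong in $L^2$, because $u^k(t)$ is bounded in $BV\cap L^\infty$. Lemma 2.1 gives
$$TV(u(t))\le e(t)\qquad\text{for }t\notin\{t_i\}. \tag{5.7}$$
Since $u$ is left-continuous in $L^1$, it is bounded in $BV(\Omega,\mathcal N)$ for all times.

Condition (1.2) passes to the limit. Also $\pi_uf=f$. Indeed, $|(p-q)-\pi_p(p-q)|\le C|p-q|^2$ on $\mathcal N$, so
$$\int_0^T\|f^k-\pi_{u^k}f^k\|_1\le C\delta_k\int_0^T\|f^k\|_2^2\to0.$$

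### 5.2. Strict convergence

**Lemma 5.1.** *For a.e. $t$ we have $e(t)=TV(u(t))$, and (1.9) holds.*

*Proof.* By Fatou's lemma, $\liminf_k\|f^k(t)\|_2<\infty$ for a.e. $t$. Fix such a time $t\notin\{t_i\}$ at which $e$ is continuous. By (5.3),
$$e(t)=\lim_{h\to0^+}e(t+h)\le\liminf_k\hat e^k(t).$$
Apply (5.1) and Lemma 4.2 along a subsequence on which $\|f^k(t)\|_2$ is bounded. We obtain
$$e(t)\le TV(v)+\omega(|\{v\ne u(t)\}|)\qquad\text{for all }v\in BV(\Omega,\mathcal N).$$
Together with (5.7) this is (1.9). Taking $v=u(t)$ gives the equality. ∎

We now pass to the limit in (5.4), using (5.6), (5.7) and Lemma 5.1. This gives (1.8) for $s=0$ and a.e. $s$, and for $t\notin\{t_i\}$. Left-continuity extends it to all $t$. We discard the indices with $t_i=\infty$ and merge increments with equal times. As $\omega$ is subadditive, (1.8) is preserved.

### 5.3. Identifying the field

Let
$$\mathcal B=\{(p,\sigma)\in\mathcal N\times\mathbb R^{N\times m}:\ \pi_p\sigma=\sigma,\ |\sigma|\le1\}.$$
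For a smooth tangent field $Y$ on $\mathcal N$, put $\mathcal Q_Y(p,\sigma)=\sigma:(DY(p)\sigma)$.

**Lemma 5.2.** *Let $w\in BV(\Omega,\mathcal N)$, and let $V\ge0$ be a measure on $\overline\Omega\times\mathcal B$ of mass $TV(w)$. Suppose that*
$$\int_\Omega g(w)\nabla\varphi+\int\varphi(x)\,\sigma^T\nabla g(p)\,dV=0 \tag{5.8}$$
*for all $\varphi\in C^1_c(\Omega)$ and $g\in C^1(\mathbb R^N)$. Then for $\mathcal H^{m-1}$-a.e. $x\in J_w$ there is $(z^-,z^+)\in\mathcal T(w^-(x),w^+(x))$ such that, for every $Y$, the projection of $\mathcal Q_YV$ onto $\overline\Omega$ is*
$$\mathcal Q_Y(w,\sigma_w)|D^dw|+\big(z^+\cdot Y(w^+)-z^-\cdot Y(w^-)\big)\mathcal H^{m-1}\llcorner J_w.$$

*Proof.* Disintegrate $V=\mu\otimes V_x$, with probabilities $V_x$ on $\mathcal B$. By (5.8),
$$D(g\circ w)=\Big(\int\sigma^T\nabla g\,dV_x\Big)\mu\qquad\text{in }\Omega.$$
Lemma 2.1(1) gives $\mu\ge|Dw|_{\mathcal N}$. The masses agree, so $\mu=|Dw|_{\mathcal N}$. In particular, $\mu(\partial\Omega)=0$. By separability, the exceptional sets below can be chosen independently of $g$.

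*Away from the jump set.* By the chain rule, for $|D^dw|$-a.e. $x$,
$$\int\sigma^T\nabla g(p)\,dV_x=\sigma_w(x)^T\nabla g(w(x)).$$
Linear functions $g$ give $\int\sigma\,dV_x=\sigma_w(x)$. Since $|\sigma|\le1=|\sigma_w(x)|$, we have $\sigma=\sigma_w(x)$ $V_x$-a.e.

Let $\xi$ be a non-zero column of $\sigma_w(x)$. Then $\int\partial_\xi g\,dV_x=\partial_\xi g(w(x))$. Every smooth function on $\mathbb R^N$ has the form $\partial_\xi g$. Hence $V_x$ is the Dirac mass at $(w(x),\sigma_w(x))$.

*On the jump set.* Write $\nu=\nu_w(x)$ and $\ell=\operatorname{dist}_{\mathcal N}(w^-,w^+)$. For $\mathcal H^{m-1}$-a.e. $x\in J_w$,
$$\ell\int\nabla g(p)\cdot\sigma\nu\,dV_x=g(w^+)-g(w^-).$$
Let $S$ be the projection of $\ell\,\sigma\nu\,V_x$ onto $\mathcal N$. Then $\operatorname{div}S=\delta_{w^-}-\delta_{w^+}$ and $|S|(\mathcal N)\le\ell$.

In the decomposition (2.2), $P$-a.e. curve lies in $\mathcal N$, so it has length at least $\ell$. Therefore $S_0=0$, $|S|(\mathcal N)=\ell$, and $P$-a.e. curve is a minimizing geodesic.

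Write $S=\tau|S|$, with $\tau$ Borel and $|\tau|\le1$ everywhere. Then
$$\ell=\ell\int\tau(p)\cdot\sigma\nu\,dV_x=\int\!\!\int_0^\ell\tau(\gamma)\cdot\gamma'\,ds\,dP.$$
This forces $\sigma=\tau(p)\otimes\nu$ $V_x$-a.e., and $\tau(\gamma)=\gamma'$ along $P$-a.e. curve. It also follows that $|S|$ is the projection of $\ell V_x$. Since $\gamma''$ is normal to $\mathcal N$,
$$\ell\int\mathcal Q_Y\,dV_x=\int\!\!\int_0^\ell\gamma'\cdot DY(\gamma)\gamma'\,ds\,dP=\int\big[\gamma'\cdot Y(\gamma)\big]_0^\ell\,dP.$$
Take $(z^-,z^+)=\int(\gamma'(0),\gamma'(\ell))\,dP$. ∎

*Proof of Theorem 1.3.* It remains to check (1.3)–(1.6). Let $V^k$ be the image of the measure $\sqrt{\delta_k^2+|\nabla u^k|^2}\,dx\,dt$ under the map
$$(t,x)\mapsto(t,x,u^k,Z^k)\in[0,\infty[\times\overline\Omega\times\mathcal B.$$
A subsequence converges locally weakly-* to a measure with time marginal $e(t)\,dt$. Write the limit as $dt\otimes V_t$. By Lemma 5.1, $V_t$ has mass $TV(u(t))$ for a.e. $t$.

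Note that $\nabla u^k=Z^k\sqrt{\delta_k^2+|\nabla u^k|^2}$. Integration by parts therefore gives (5.8) for $u^k(t)$ and the time slices of $V^k$. Multiply by a test function of time and let $k\to\infty$. We obtain (5.8) for $u(t)$ and $V_t$, for a.e. $t$.

In the same way, test (4.1) with $\varphi Y(u^k)$, where $\varphi\in C^1(\overline\Omega)$. These test fields are bounded in $W^{1,1}$, and $Y(u^k)\to Y(u)$ strongly in $L^2$ on bounded time intervals. Thus, for a.e. $t$ and all $\varphi$ and $Y$,
$$\int_\Omega\varphi\,f\cdot Y(u)+\int_\Omega Y(u)\cdot Z\nabla\varphi+\int\varphi\,\mathcal Q_Y\,dV_t=0.$$
Fix such a $t$. By Lemma 5.2, $Z^TY(u)$ has zero normal trace on $\partial\Omega$, and
$$\operatorname{div}\big(Z^TY(u)\big)=f\cdot Y(u)\,\mathcal L^m+\mathcal Q_Y(u,\sigma_u)|D^du|+\big(z^+\cdot Y(u^+)-z^-\cdot Y(u^-)\big)\mathcal H^{m-1}\llcorner J_u. \tag{5.9}$$

First take $Y_i(p)=\pi_pe_i$, so that $Z^TY_i(u)=Z^i$. This gives (1.6) and
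$$\operatorname{div}Z=f\,\mathcal L^m+\sum_{\alpha=1}^m(D_{\sigma_\alpha}\pi)_u\,\sigma_\alpha\,|D^du|+(z^+-z^-)\,\mathcal H^{m-1}\llcorner J_u,$$
where $\sigma_\alpha$ are the columns of $\sigma_u$. The middle term is given by the second fundamental form, so it is normal to $\mathcal N$. This proves (1.3).

Next take $Y(p)=p^iY_i(p)$ in (5.9) and subtract $u^i\operatorname{div}Z^i$. Outside $J_u$ we obtain
$$(Z^i,Du^i)=|\sigma_u^Te_i|^2\,|D^du|.$$
Summing over $i$ gives (1.4).

Finally take $Y=gY_i$ with $g$ smooth, and restrict (5.9) to $J_u$. By (2.1),
$$g(u^+)\big((Z\nu_u)^+-z^+\big)=g(u^-)\big((Z\nu_u)^--z^-\big).$$
Use $g=1$ and the coordinate functions. Since $u^+\ne u^-$, we get $(Z\nu_u)^\pm=z^\pm$, which is (1.5). ∎

*Proof of Corollary 1.4.* Put
$$\omega_0(r)=\sup\{TV(u_0)-TV(v):|\{v\ne u_0\}|\le r\},\qquad\omega_1(r)=\sup_{i:\ \varepsilon_i\le r}\frac{TV(u_0)}i,$$
with $\sup\emptyset=0$. Both functions are bounded and tend to $0$ as $r\to0^+$; for $\omega_0$ this is lower semicontinuity. Choose a modulus $\omega\ge\omega_0+\omega_1+\sqrt r$, and apply Theorem 1.3.

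Order the surgery sets by decreasing measure. By (1.8), $i\,\omega(|A_i|)\le TV(u_0)<i\,\omega(\varepsilon_i)$, so $|A_i|<\varepsilon_i$.

If a surgery took place at time $0$ on a set $A$, letting $t\to0^+$ in (1.8) would give $\omega(|A|)\le\omega_0(|A|)$. Hence $|A|=0$, and $u(t)\to u_0$. ∎

## 6. Continuity away from the jump set

*Proof of Theorem 1.6.* We use De Giorgi's iteration. Let $w=u(t)$ satisfy (1.9) and have approximate limit $p$ at $x_0$. Put $d=\operatorname{dist}_{\mathcal N}(\cdot,p)$, and fix a small $\varepsilon>0$. Constants below may depend on $\varepsilon$.

For $k\in[\varepsilon,2\varepsilon]$ and $s\in\,]0,\varepsilon]$, choose a smooth function $h$ such that:

- $h(r)=r$ for $r\le k$, and $h(r)=0$ for $r\ge10\varepsilon$;
- $0\le h\le k+s/2$ and $|h'|\le1$;
- $|h'(r)|\le\frac12$ for $r\ge k+s$.

Define $\Phi(\exp_p(r\xi))=\exp_p(h(r)\xi)$ for $|\xi|=1$ and $r\le10\varepsilon$, and $\Phi=p$ elsewhere. For small $\varepsilon$, the quotient $|J(r)|/\sqrt r$ is non-decreasing on $]0,10\varepsilon]$ for every normal Jacobi field $J$ vanishing at $p$. By Gauss' lemma, $\|D\Phi\|\le\max\{|h'|,\sqrt{h/r}\}$. Thus $\Phi$ is 1-Lipschitz, and $\|D\Phi\|\le1-s/C$ on $\{d\ge k+s\}$.

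Let $g=\min\{s,(d(w)-k-s)_+\}$. Then
$$|D(\Phi\circ w)|_{\mathcal N}+\frac sC|Dg|\le|Dw|_{\mathcal N}.$$
For the diffuse parts this is the chain rule. For the jump parts it follows by estimating the length of $\Phi\circ\gamma$, where $\gamma$ is a minimizing geodesic from $w^-$ to $w^+$.

Write $B_r=B_r(x_0)$ and $a(k,r)=|B_r\cap\{d(w)>k\}|$. In (1.9) take $v=\Phi\circ w$ in $B_r$ and $v=w$ outside. For a.e. small $r$ we get
$$s|Dg|(B_r)\le C\,\mathcal H^{m-1}\big(\partial B_r\cap\{d(w)>k\}\big)+C\,a(k,r)^\beta.$$
Apply the Sobolev inequality to $g\mathbf 1_{B_r}$ and average over $r\in\,]r',r''[$. This gives
$$s^2\,a(k+2s,r')^{1-1/m}\le C\Big(\frac{a(k,r'')}{r''-r'}+a(k,r'')^\beta\Big).$$
For small $\rho$ put $k_n=\varepsilon(2-2^{-n})$, $r_n=\rho(1+2^{-n})$ and $y_n=\rho^{-m}a(k_n,r_n)$. Since $m\beta>m-1$,
$$y_{n+1}^{1-1/m}\le C\,8^n\,y_n^\beta,$$
with $C$ independent of $\rho$. As $\beta>1-\frac1m$, we have $y_n\to0$ provided $y_0$ is small [13, Lemma 7.1]. This holds for small $\rho$, because $p$ is the approximate limit at $x_0$. Hence $d(w)\le2\varepsilon$ a.e. in $B_\rho$.

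Since $\varepsilon$ is arbitrary, $w$ is essentially continuous at $x_0$. The last assertion follows from the Federer–Vol'pert theorem [1, Theorem 3.78]. ∎

## References

1. L. Ambrosio, N. Fusco, D. Pallara, *Functions of Bounded Variation and Free Discontinuity Problems*, Oxford, 2000.
2. L. Ambrosio, N. Gigli, G. Savaré, *Gradient Flows in Metric Spaces and in the Space of Probability Measures*, Birkhäuser, 2008.
3. G. Anzellotti, Pairings between measures and bounded functions and compensated compactness, *Ann. Mat. Pura Appl.* 135 (1983).
4. J.-F. Babadjian, V. Millot, Homogenization of variational problems in manifold valued BV-spaces, *Calc. Var. PDE* 36 (2009); arXiv:0804.0563.
5. J. W. Barrett, X. Feng, A. Prohl, On $p$-harmonic map heat flows for $1\le p<\infty$ and their finite element approximations, *SIAM J. Math. Anal.* 40 (2008).
6. L. Boccardo, F. Murat, Almost everywhere convergence of the gradients of solutions to elliptic and parabolic equations, *Nonlinear Anal.* 19 (1992).
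7. H. Brezis, *Opérateurs maximaux monotones*, North-Holland, 1973.
8. V. Caselles, A. Chambolle, M. Novaga, The discontinuity set of solutions of the TV denoising problem and some extensions, *Multiscale Model. Simul.* 6 (2007).
9. A. Chambolle, M. Łasica, Inclusion and estimates for the jumps of minimizers in variational denoising, arXiv:2312.01900.
10. G. Crasta, V. De Cicco, Anzellotti's pairing theory and the Gauss–Green theorem, *Adv. Math.* 343 (2019); arXiv:1708.00792.
11. A. Di Castro, L. Giacomelli, The 1-harmonic flow with values into a smooth planar curve, *Nonlinear Anal.* 143 (2016).
12. I. Ekeland, On the variational principle, *J. Math. Anal. Appl.* 47 (1974).
13. E. Giusti, *Direct Methods in the Calculus of Variations*, World Scientific, 2003.
14. L. Giacomelli, M. Łasica, S. Moll, Regular 1-harmonic flow, *Calc. Var. PDE* 58 (2019); arXiv:1711.07460.
15. L. Giacomelli, M. Łasica, S. Moll, Total variation flow of curves in Riemannian manifolds, arXiv:2511.08459.
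16. L. Giacomelli, J. M. Mazón, S. Moll, The 1-harmonic flow with values into $\mathbb S^1$, *SIAM J. Math. Anal.* 45 (2013).
17. L. Giacomelli, J. M. Mazón, S. Moll, The 1-harmonic flow with values in a hyperoctant of the $N$-sphere, *Anal. PDE* 7 (2014).
18. Y. Giga, Y. Kashima, N. Yamazaki, Local solvability of a constrained gradient system of total variation, *Abstr. Appl. Anal.* (2004).
19. R. L. Jerrard, N. Jung, Strict convergence and minimal liftings in BV, *Proc. Roy. Soc. Edinburgh Sect. A* 134 (2004).
20. S. Luckhaus, T. Sturzenhecker, Implicit time discretization for the mean curvature flow equation, *Calc. Var. PDE* 3 (1995).
21. A. Mielke, F. Theil, On rate-independent hysteresis models, *NoDEA* 11 (2004).
22. S. K. Smirnov, Decomposition of solenoidal vector charges into elementary solenoids, and the structure of normal one-dimensional currents, *St. Petersburg Math. J.* 5 (1994).
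23. G. Spradlin, A. Tamasan, Not all traces on the circle come from functions of least gradient in the disk, *Indiana Univ. Math. J.* 63 (2014); arXiv:1311.1494.
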